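# A short proof that a generic hyperbolic surface is determined by its simple lengths

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baik, Choi and Kim proved that a generic hyperbolic surface, of finite or infinite type, is determined by its unmarked simple length spectrum. We give a short proof from Fenchel–Nielsen coordinates and Fricke's trace relations. The proof also shows that neither the multiplicities of the lengths nor the topological type need be given, except for pairs of pants.

## 1. Introduction

A *pair of pants* is a hyperbolic sphere with three holes, where a *hole* is a cusp or a closed boundary geodesic. A *hyperbolic surface* is a connected oriented surface glued from finitely or countably many pairs of pants. These are exactly the Nielsen-convex surfaces [1, Theorem 4.5].

A *curve* is an unoriented simple closed geodesic, either interior or on the boundary. The *simple length spectrum* of $X$ is the multiset of lengths of its curves. We write $\Lambda(X)$ for the underlying set.

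Let $S$ be a connected oriented surface, of finite or infinite type, with compact boundary components and non-abelian fundamental group. Let $\mathcal T(S)$ be the space of marked hyperbolic structures on $S$, with boundary lengths free to vary.

**Theorem A** (Baik–Choi–Kim [2]). *There is a meagre set $V\subset\mathcal T(S)$, a countable union of analytic submanifolds of positive codimension, with the following property. If $X\in\mathcal T(S)\setminus V$ and $X'\in\mathcal T(S)$ have the same simple length spectrum, then they lie in the same orbit of the extended mapping class group.*

### Previous results

Wolpert [8] proved that a generic closed surface is determined by the lengths of all its closed geodesics. McShane and Parlier [7] showed that distinct curves on a generic surface of finite type have distinct lengths.

Battista, Le Quellec and Souto [3] recently gave a streamlined proof of Wolpert's theorem, together with a version for the simple length spectrum. I have seen only the abstract and excerpts of [3], which concern closed surfaces, so I make no comparison with it in that special case. The only proof of the full Theorem A that I know is the one in [2].

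### What is new

For a curve $u$ of length $\ell_u$, put $t_u=2\cosh(\ell_u/2)$, the *trace* of $u$. A cusp has trace $2$. Call $X\in\mathcal T(S)$ **generic** if every integer polynomial in the functions $t_u$ that vanishes at $X$ vanishes on all of $\mathcal T(S)$.

An *embedding* is a locally isometric map that is injective on the interior and on each boundary curve. It may identify two boundary curves. We deduce Theorem A from the following statement.

**Theorem B.** *Let $X\in\mathcal T(S)$ be generic, and let $Y$ be any hyperbolic surface other than a pair of pants.*

1. *If $\Lambda(Y)\subseteq\Lambda(X)$, then $Y$ embeds in $X$.*
2. *If $\Lambda(Y)=\Lambda(X)$, then $Y$ is isometric to $X$.*

A version of (1) for one-holed tori and four-holed spheres is [2, Proposition 1.1]. The overall plan also comes from [2]: transfer trace identities to $X$, read intersection numbers from growth rates, recognise small subsurfaces, and glue. The simplification lies in three places.

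- **Recognition by counting terms.** Along a twist, a trace is a Laurent polynomial with exactly $k+1$ terms, where $k$ is an intersection number. Fricke's cubic allows at most three terms. This replaces the pinching asymptotics, fractional Dehn twists, Dehn–Thurston coordinates and minimal-position arguments of [2, §§2–3 and Appendix C].
- **Orientations by an odd cycle.** The local isometries have compatible orientations because a pentagon cannot be properly two-coloured. This replaces the geometric comparisons of twists on two-holed tori and five-holed spheres in [2, §4].
- **Gluing in one step.** Any pants decomposition works. The special exhaustion and the induction of [2, §5 and Appendix A] are not needed.

We use no result of [2], [3], [7] or [8], and no rigidity theorem for curve complexes.

## 2. Classical tools

### Pants decompositions

The following facts are standard [1, 4].

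A pair of pants has no interior curves and is determined by its boundary lengths. An orientation-preserving isometry of it that preserves each hole is the identity.

Pants decompositions are locally finite and include the boundary curves. Any finite set of disjoint curves extends to one. Its Fenchel–Nielsen lengths and twists can be prescribed freely, and they parametrise $\mathcal T(S)$. Each $t_u$ is an analytic function of finitely many of these coordinates.

A *subsurface* is a component obtained by cutting along some of the curves of a pants decomposition. We regard it as a surface in its own right, so two of its boundary curves may come from the same curve.

### Pieces

A *piece* is a hyperbolic one-holed torus or four-holed sphere. Two interior curves of a piece are *neighbours* if they cross exactly once (torus) or exactly twice (sphere). Three pairwise neighbours form a *triangle*.

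The triangles form the Farey tessellation. In particular, any two are joined by a chain of triangles sharing edges. Each pair of neighbours $a,b$ lies in exactly two triangles, $(a,b,c)$ and $(a,b,c')$. Given $(a,b,c)$, define $a'$ and $b'$ in the same way.

On any hyperbolic surface, two curves that cross once, or twice with opposite signs, are neighbours in a subsurface that is a piece. It is obtained by straightening the boundary of a regular neighbourhood of their union. They *fill* this piece: every curve that meets its interior crosses one of them.

**Fricke's relations.** For every triangle $(a,b,c)$ of a piece,

$$t_at_bt_c=t_a^2+t_b^2+t_c^2+At_a+Bt_b+Ct_c+D. \tag{1}$$

As a quadratic equation in $t_c$, this has roots $t_c$ and $t_{c'}$:

$$t_at_b=t_c+t_{c'}+C, \tag{2}$$

$$t_ct_{c'}=t_a^2+t_b^2+At_a+Bt_b+D. \tag{3}$$

For a torus with hole $\delta$, the coefficients are $A=B=C=0$ and $D=t_\delta-2$.

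For a sphere, label the holes so that $a,b,c$ split them as $12|34$, $13|24$, $14|23$. Any hole may be labelled $1$, and this determines the other labels. Then

$$A=t_1t_2+t_3t_4,\qquad B=t_1t_3+t_2t_4,\qquad C=t_1t_4+t_2t_3,$$

$$D=t_1^2+t_2^2+t_3^2+t_4^2+t_1t_2t_3t_4-4.$$

A piece is determined up to isometry by $t_a,t_b,t_c$ and the traces of its labelled holes. These are the classical trace coordinates of Fricke and Vogt. For all of this, see [5] or [6, Theorem 2 and §1.3].

### Twisting

Let $X_\tau$ be obtained from $X$ by a left twist of length $\tau$ along a curve $x$. If $x$ is a boundary curve, put $X_\tau=X$. Write $z=e^{\tau/2}$, and let $i(\cdot,\cdot)$ denote geometric intersection number. The next lemma is the familiar positive-matrix computation, also used for shear coordinates.

**Lemma 1.** *If $i(x,u)=k$, then $t_u(X_\tau)$ is a Laurent polynomial in $z$. Its exponents are exactly $k,k-2,\dots,-k$, and all $k+1$ coefficients are positive.*

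*Proof.* If $k=0$, then $t_u$ is constant. Otherwise $x$ cuts $u$ into $k$ arcs. Keeping their endpoints on $x$, homotope them to geodesic arcs perpendicular to $x$, of lengths $d_1,\dots,d_k>0$.

Now $u$ is homotopic to a staircase path. It goes forward by $d_1$, then sideways along $x$ by a signed distance $e_1$ (positive to the left), then forward by $d_2$, and so on. The twist preserves each $d_j$ and adds $\tau$ to each $e_j$. Moving a frame along the staircase gives

$$t_u(X_\tau)=\operatorname{tr}\prod_{j=1}^k
\begin{pmatrix}\cosh\frac{d_j}2&\sinh\frac{d_j}2\\[2pt] \sinh\frac{d_j}2&\cosh\frac{d_j}2\end{pmatrix}
\begin{pmatrix}e^{e_j/2}z&0\\ 0&e^{-e_j/2}z^{-1}\end{pmatrix}.$$

Expanding the trace gives one positive multiple of $z^{\sigma_1+\dots+\sigma_k}$ for each $\sigma\in\{\pm1\}^k$. ∎

## 3. Generic surfaces

**Lemma 2.** *The non-generic points of $\mathcal T(S)$ lie in a meagre set $V$ that is a countable union of analytic hypersurfaces. On a generic surface, distinct curves have distinct lengths.*

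*Proof.* Fix Fenchel–Nielsen coordinates. Let $g$ run through the partial derivatives, of all orders $\ge0$, of all integer polynomials in the $t_u$. There are countably many such $g$. Put

$$V=\bigcup_g\{g=0,\ dg\ne0\}.$$

Each nonempty set in this union is an analytic hypersurface in finitely many coordinates, times the space of the remaining coordinates. It is nowhere dense, both in the product topology and in the Fenchel–Nielsen $\ell^\infty$ topology used in [2].

Suppose a polynomial in the $t_u$ vanishes at $X$ but not identically. By analyticity it vanishes there to some finite order $n\geq 1$. A suitable derivative $g$ of order $n-1$ then shows that $X\in V$.

For the second statement, it suffices to show $t_u\not\equiv t_v$ when $u\neq v$. If the curves are disjoint, their lengths are independent coordinates. If they cross, twisting along $u$ changes $t_v$ but not $t_u$. ∎

From now on, fix a generic $X\in\mathcal T(S)$. Call a hyperbolic surface $Y$ *subordinate* if $\Lambda(Y)\subseteq\Lambda(X)$. Subsurfaces of a subordinate surface are subordinate.

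For a curve $u$ of a subordinate surface, let $u^*$ be the unique curve of $X$ with the same length. Every embedding into $X$ must send $u$ to $u^*$.

## 4. Recognising a piece

**Proposition 3.** *Every subordinate piece $W$ is isometric to a subsurface of $X$.*

*Proof.* For a curve $u$ of $W$, let $f_u=t_{u^*}$, a function on $\mathcal T(S)$. For a cusp $\delta$, let $f_\delta=2$. Replace every $t$ by $f$ in (1)–(3), including in the coefficients. The resulting equations hold at $X$, so by genericity **they hold on all of $\mathcal T(S)$**.

In this proof, (1)–(3) and $A,B,C,D$ refer to these transferred identities. Note that $A,B,C\ge0$, and that $D\ge f_\delta-2\ge0$ for every hole $\delta$.

Twist $X$ along a curve $x$. Each summand in (2) and (3) becomes a Laurent polynomial that is nonnegative for $z>0$, so leading terms cannot cancel. Let $\deg$ denote the top exponent, with $\deg0=-\infty$. Write $|u|=\deg f_u$, which equals $i(x,u^*)$ by Lemma 1. For every triangle, taken in any order,

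$$|a|+|b|=\max(|c|,\ |c'|,\ \deg C), \tag{4}$$

$$|c|+|c'|\ge\max(2|a|,\ |a|+\deg A,\ \deg D). \tag{5}$$

**Step 1. There is $k\ge1$ such that $i(a^*,b^*)=k$ for all neighbours $a,b$.**

Taking $x=a^*$ in (4) gives $i(a^*,b^*)\ge i(a^*,c^*)$. By symmetry, the three edges of a triangle give the same intersection number. Passing between adjacent triangles shows that this number $k$ is the same for all edges.

If $k=0$, then $a^*,b^*,c^*$ are pairwise disjoint or equal. So $f_a=f_b=f_c=5/2$ at some point of $\mathcal T(S)$. There (1) gives $(5/2)^3\ge3(5/2)^2$, which is false.

**Step 2. If $\delta$ is a boundary curve and $u$ an interior curve of $W$, then $i(\delta^*,u^*)=0$.**

Taking $x=a^*$ in (5) gives $\deg D\le2k$. Since $f_\delta\le D+2$, we get $i(a^*,\delta^*)\le2k$ for every interior curve $a$.

Now take $x=\delta^*$. The integers $|u|$, for $u$ interior, are at most $2k$. Let $m$ be their maximum, and choose a triangle with $|a|=m$.

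By (5), $|c|=|c'|=m$. Exchanging $b$ and $c$ gives $|b|=|b'|=m$. Another ordering of (5) reads $|b|+|b'|\ge|c|+\deg C$, so $\deg C\le m$. Now (4) says $2m=m$. Hence $m=0$.

**Step 3. The curves $a^*,b^*$ fill a piece $W^*$ of the same genus as $W$.**

Twist along $a^*$. By Step 2, the coefficients $A,B,C,D$ stay constant. So does $t:=f_a=\lambda+\lambda^{-1}$, where $\lambda>1$. By (1), the Laurent polynomials $p=f_b$ and $q=f_c$ satisfy

$$p^2-tpq+q^2+Bp+Cq=-(t^2+At+D).$$

This is a hyperbola with centre

$$p_0=\frac{2B+tC}{t^2-4},\qquad q_0=\frac{2C+tB}{t^2-4}.$$

In terms of $\bar p=p-p_0$ and $\bar q=q-q_0$, its equation is

$$(\bar q-\lambda\bar p)(\bar q-\lambda^{-1}\bar p)=-(t^2+At+D)-\tfrac12(Bp_0+Cq_0).$$

The right side is a negative constant. Two Laurent polynomials whose product is a nonzero constant are monomials with opposite exponents. Subtracting the two factors gives

$$p=\alpha z^j+p_0+\beta z^{-j}$$

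for some real $\alpha,\beta$ and some integer $j$.

By Lemma 1, the exponents of $p$ are exactly $k,k-2,\dots,-k$. If $W$ is a torus, then $p_0=0$, so $k=1$. If $W$ is a sphere, then $p_0>0$, so $k=2$.

In the sphere case, suppose the two crossings have the same sign. Then an arc of $b^*$ joins the two sides of $a^*$. Closing it up along $a^*$ gives a curve $x$ with $i(x,a^*)=1$. By Step 2, $x$ crosses no $\delta^*$. Twist along $x$ in the identity

$$f_bf_c=f_a+f_{a'}+A.$$

All exponents on the left have the same parity. On the right, $f_a$ contributes $z^1$, the positive constant $A$ contributes $z^0$, and nothing cancels. This contradiction shows that the signs are opposite.

**Step 4. The pieces $W$ and $W^*$ are isometric.**

A curve $v$ that does not lie in $W^*$ can be made arbitrarily long without changing the metric on $W^*$. Indeed, if $v$ crosses a boundary curve of $W^*$, twist along that curve. Otherwise $\ell_v$ is a Fenchel–Nielsen coordinate independent of those of $W^*$.

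But (2) and (1) give $f_c,f_{c'}\le f_af_b$ and $f_\delta\le f_af_bf_c$. Hence $c^*$, $c'^*$ and all the $\delta^*$ lie in $W^*$. By Step 2, each $\delta^*$ is a boundary curve of $W^*$.

Taking $x=c^*$ in (5) gives $i(c^*,c'^*)\ge2k$, so $c^*\ne c'^*$. By Step 1, these are the two curves that complete $a^*,b^*$ to a triangle of $W^*$.

Compare (2) with Fricke's relation in $W^*$. It follows that $C$ equals the corresponding coefficient of $W^*$, as a function on $\mathcal T(S)$. By symmetry so do $A$ and $B$, and then so does $D$, by (1). For a torus, the equality for $D$ says that the holes have the same trace.

For a sphere, let $f_1,\dots,f_4$ be the functions attached to the holes of $W$. Let $s_1,\dots,s_4$ be the trace functions of the holes of $W^*$, labelled using $(a^*,b^*,c^*)$. Each of these eight functions is either the constant $2$ or one of the independent variables $t_v$, for $v$ a curve of $X$ bounding $W^*$. So the polynomial identity $f_1f_2+f_3f_4=s_1s_2+s_3s_4$ forces an equality of multisets,

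$$\{\{f_1,f_2\},\{f_3,f_4\}\}=\{\{s_1,s_2\},\{s_3,s_4\}\}.$$

The same holds for the other two splittings. Choose the labels so that $f_1=s_1$ is an entry that occurs least often among the four. If this entry lies in both pairs of a splitting, then those two pairs are equal. Its partner in each splitting is therefore unambiguous, and $f_i=s_i$ for all $i$.

Evaluating at $X$, we find in both cases that $W$ and $W^*$ have the same trace coordinates. ∎

### Two consequences

First, every subordinate piece $W$ has a **sign**: $+1$ if it embeds in $X$ preserving orientation, and $-1$ if it embeds reversing orientation. Only one of these occurs. To see this, let $a,b$ be neighbours and let $T_a$ be the Dehn twist along $a$. An embedding of sign $\varepsilon$ gives $(T_ab)^*=T_{a^*}^{\varepsilon}b^*$, and $T_{a^*}b^*\ne T_{a^*}^{-1}b^*$.

Second, as in [2], pieces detect disjointness.

**Lemma 4.** *Let $Y$ be subordinate and not a pair of pants. If $u,v$ are distinct disjoint curves of $Y$, then $u^*$ and $v^*$ do not cross. If $u$ is interior, then also $u^*\ne v^*$.*

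*Proof.* A simple arc from $u$ to $v$, otherwise disjoint from both, determines a pair of pants with $u$ and $v$ on its boundary. Extend it to a pants decomposition. Enlarge it to a piece by gluing along one of its boundary curves that is interior in $Y$, choosing $u$ if $u$ is interior. Now apply Proposition 3. ∎

## 5. Gluing the pieces

Let $P$ be a pants decomposition of $Y$. For each interior curve $a\in P$, let $W_a$ be the piece containing $a$ that is obtained by cutting along all the other curves of $P$.

**Lemma 5.** *Let $Y$ be subordinate and not a pair of pants. If all the pieces $W_a$ have the same sign, then $Y$ embeds in $X$.*

*Proof.* Choose embeddings $h_a:W_a\to X$. We make them agree on each pair of pants $Q$ of the decomposition. The only obstructions are two standard involutions.

*Matching the images.* Suppose $h_a(Q)\ne h_b(Q)$ for some $Q$. These two pairs of pants have the same boundary curves and lie on opposite sides of each. So together they form all of $X$.

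The orientation-preserving isometry $h_bh_a^{-1}$ between them acts on each boundary curve as a reflection. It therefore agrees with its inverse on these curves. Together the two maps form an isometry $\iota$ of $X$ that exchanges the two halves (the hyperelliptic involution).

By Lemma 4, for every interior curve $e\in P$, the curve $e^*$ bounds these halves, and hence $e$ lies on $\partial Q$. Composing with $\iota$ where necessary, we make all the images $h_e(Q)$ equal. Each $h_e$ then sends its other pair of pants to the other half of $X$. So we may assume that every $Q$ has a single image.

*Matching the maps.* If $Q$ lies in $W_a$ and $W_b$ with $a\ne b$, then $g=h_b^{-1}h_a$ is an orientation-preserving isometry of $Q$. By Lemma 4, neither $a$ nor $b$ shares its length with another curve of $P$. If each occurs once on $\partial Q$, then $g$ preserves every hole and is the identity.

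Otherwise, say $a$ occurs twice. Then $W_a$ is a one-holed torus made from $Q$ alone, and $g$ is either the identity or the restriction of its elliptic involution. In the second case, precompose $h_a$ with that involution. This affects no other pair of pants.

The maps $h_a$ now combine to a locally isometric map $h:Y\to X$.

*Injectivity on the interior.* By Lemma 4, the images of the curves of $P$ do not cross, and distinct interior curves have disjoint images. In particular, none of these images enters an open pair of pants $h(\operatorname{int}Q)$. So two such open sets are either disjoint or equal.

Suppose $h(Q)=h(Q')$ with $Q\ne Q'$. Choose a curve $a$ on $\partial Q$ that is interior in $Y$. Then $a^*=v^*$ for some curve $v$ on $\partial Q'$, and Lemma 4 gives $v=a$. Thus $Q$ and $Q'$ are the two halves of $W_a$, contradicting the fact that $h_a$ is an embedding. ∎

**Proof of Theorem B(1).** Take any pants decomposition $P$ of $Y$. By Lemma 5 and the connectedness of $Y$, it suffices to show that $W_a$ and $W_b$ have the same sign whenever $a\ne b$ are interior curves of $P$ on a common pair of pants.

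Cut along all the other curves of $P$. The component $Z$ containing $a$ and $b$ is a five-holed sphere or a two-holed torus. Cutting $Z$ along any interior curve $u$ leaves exactly one piece $Z_u$, and possibly a pair of pants.

In both cases $Z$ has a cycle of five interior curves in which consecutive curves are distinct and disjoint.

- On the sphere, arrange the holes in a circle and take the standard curves around the pairs $12,\ 34,\ 51,\ 23,\ 45$.
- On the torus, take distinct disjoint curves $u,u'$ and a curve $v$ that crosses each once. The cycle is $u,\ \partial N(u\cup v),\ v,\ \partial N(u'\cup v),\ u'$, where $N$ denotes a regular neighbourhood.

Give each curve $w$ of the cycle the sign of $Z_w$. **Since five is odd, two consecutive curves $w,w'$ have the same sign.** They define a pants decomposition of $Z$ whose pieces are $Z_w$ and $Z_{w'}$. By Lemma 5, $Z$ embeds in $X$. Restricting this one embedding to $W_a$ and $W_b$ shows that they have the same sign. ∎

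**Proof of Theorem B(2).** Let $h:Y\to X$ be the embedding just constructed. Since $\Lambda(Y)=\Lambda(X)$, every curve of $X$ has the form $u^*$.

If $v$ is a boundary curve of $Y$, Lemma 4 now shows that no curve crosses $v^*$. So $v^*$ is a boundary curve of $X$. Two boundary curves of $Y$ cannot then have the same image, because their collars would overlap. Hence $h$ is injective.

Every point of $X$ lies in a piece $U$, filled by two curves $u^*,v^*$. Choose a finite-type subsurface $Z$ of $Y$ that has $u,v$ as interior curves. The set $h(Z)$ is closed. Its frontier lies in finitely many curves that cross neither $u^*$ nor $v^*$, so it misses the interior of $U$. Since $h(Z)$ meets that interior, it contains $U$.

Thus $h$ is a bijective local isometry, and so an isometry. ∎

**Proof of Theorem A.** Take $V$ from Lemma 2, so that $X\notin V$ is generic. If $S$ is a pair of pants, its simple length spectrum lists its boundary lengths, which determine it. Otherwise Theorem B(2) applies.

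In either case there is an isometry $h:X'\to X$. If $m:S\to X$ and $m':S\to X'$ are the markings, the homeomorphism $m^{-1}hm'$ of $S$ shows that the two points lie in the same orbit. ∎
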